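\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}

\title{Ramsey numbers of multiple copies of a graph: a short proof for any number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burr, Erd\H{o}s and Spencer found, up to an additive constant, the two-colour Ramsey number of $m$ disjoint copies of a fixed graph $H$. Freschi, Martin and Treglown recently did the same for $r$ colours when $r=3$ or $\chi(H)\ge r$: the answer is given by colourings that are constant inside and between $r$ vertex classes. We give a short proof of their theorem which needs neither hypothesis. The proof also shows that the Ramsey number is eventually a linear function of $m$ plus a periodic one, and it sharpens their asymptotic result for complete bipartite graphs to an additive constant.

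We rely only on Ramsey's theorem and basic linear programming. In place of the regularity lemma, we reveal the vertices in a random order and weight each one by the probability that it enlarges the largest tiling.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Ramsey numbers of multiple copies of a graph}
The \emph{Ramsey number} $R_r(H)$ of a graph $H$ is the least $n$ such that, however the edges of $K_n$ are coloured with $r$ colours, some copy of $H$ is monochromatic. It is finite by Ramsey's theorem~\cite{Ramsey}, but is usually very hard to estimate. Disjoint unions of many copies of one graph are an exception. Call a family of vertex-disjoint copies of $H$ an \emph{$H$-tiling}, and let $mH$ denote the $H$-tiling with $m$ members. For two colours the following has been known since 1975.

\begin{theorem}[Burr, Erd\H{o}s and Spencer~\cite{BES}]
If $H$ has no isolated vertices, then $R_2(mH)-(2|H|-\alpha(H))m$ is constant for all sufficiently large $m$.
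\end{theorem}

Burr~\cite{Burr} and Buci\'c and Sudakov~\cite{BS} later showed how to find the constant. The lower bound comes from a colouring with two classes: a red clique on $m|H|-1$ vertices, and $m(|H|-\alpha(H))-1$ further vertices that meet only blue edges.

\subsubsection{The multi-colour case}
With $r$ colours it is natural to allow $r$ classes.

\begin{define}[\cite{FMT}]
Let $f_r(m,H)$ be the maximum order of an $r$-edge-coloured complete graph that has no monochromatic $mH$ and whose vertices can be split into $r$ classes, possibly empty, so that the colour of an edge depends only on the classes of its ends.
\end{define}

Clearly $f_r(m,H)<R_r(mH)$. Freschi, Martin and Treglown proved that this bound is nearly exact in two cases.

\begin{theorem}[{\cite[Theorems~1.4 and~1.5]{FMT}}]\label{thm:FMT}
Let $r\ge2$ and let $H$ be a graph with at least one edge. If $r=3$ or $\chi(H)\ge r$, then $|R_r(mH)-f_r(m,H)|$ is bounded by a constant depending only on $H$ and $r$.
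\end{theorem}

Independently, Liu, Turevskii, Wang and Yan~\cite{LTWY} treated all $r$ and $H$, with an error of $o(m)$ in place of the constant. Our purpose is to give a short proof of Theorem~\ref{thm:FMT}. The argument does not distinguish between values of $r$ or $\chi(H)$, and so proves more.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and let $H$ be a graph with at least one edge. There is a constant $C=C(H,r)$ such that, for all $m\in\mathbb N$,
$$|R_r(mH)-f_r(m,H)|\le C.$$
Moreover, there is a rational number $c=c(H,r)$ such that the sequence $R_r(mH)-cm$ is eventually periodic.
\end{theorem}

For complete bipartite graphs, a second family of colourings is considered in~\cite{FMT}.

\begin{define}[\cite{FMT}]\label{def:b}
Let $H=K_{a,b}$ with $1\le a\le b$. Let $b_r(m,H)$ be the maximum order of an $r$-edge-coloured complete graph whose vertex set is a union of sets $X_1,\dots,X_r,Y_1,\dots,Y_r$, which may overlap, such that for each colour $i$:
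\begin{itemize}
\item every edge of colour $i$ meets $X_i$ or is contained in $Y_i$;
\item $|X_i|/a+|Y_i|/(a+b)<m$.
\end{itemize}
\end{define}

By \cite[Theorem~1.9]{FMT} we have $R_r(mH)\le(1+o(1))b_r(m,H)$. Here too the error can be made constant.

\begin{theorem}\label{thm:bi}
Let $r\ge2$ and let $H$ be a complete bipartite graph. There is a constant $C=C(H,r)$ such that $|R_r(mH)-b_r(m,H)|\le C$ for all $m\in\mathbb N$.
\end{theorem}

We do not revisit the results on random graphs in~\cite{FMT,LTWY}.

\subsection{The method and its sources}
As in~\cite{FMT}, we find a bounded subgraph that is tiled equally well in every colour, delete it, and use induction. The bowtie argument of~\cite{BES} is the two-colour prototype. In~\cite{FMT} such subgraphs arise from \emph{gadgets}, which are constructed with the Poincar\'e--Miranda theorem and made rational by Diophantine approximation. For $r=3$, colourings without a gadget are then handled by the regularity lemma, a Ramsey theorem for matchings and stars, and a case analysis.

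Two ideas let us avoid these steps. The first is that an \emph{optimal} colouring pattern is automatically a gadget: if some colour had room to spare, we could add a class meeting only edges of that colour, as in the construction of Cockayne and Lorimer~\cite{CL}. Since the value of a pattern has only finitely many possibilities, a nearly optimal pattern is optimal. So an approximate structure theorem is enough to run the induction.

For that structure theorem we follow the outline of~\cite{LTWY}: group vertices by their rounded weights in $r$ fractional covers, and apply Ramsey's theorem to the groups (see also~\cite{KM} for such a grouping). The reduction to $r$ classes by convexity is also from~\cite{LTWY}. There the covers live on the reduced graph of a regular partition. Our second idea is to write down suitable weights directly, using the \emph{Shapley value}~\cite{Shapley}. Lemma~\ref{lem:shapley}, which we prove from scratch, is in the spirit of the theorem of Wooders and Zame~\cite{WZ} that the Shapley value of a large game lies in its approximate core.

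\smallskip
{\noindent\bf Notation.}
We write $|G|$ for the order of a graph $G$, and $\alpha(G)$ and $\chi(G)$ for its independence and chromatic numbers. The colours are the elements of $[r]=\{1,\dots,r\}$. For a non-negative vector $x$, let $\|x\|$ be the sum of its entries. A \emph{transversal} of disjoint sets $A_1,\dots,A_h$ is a set consisting of one element from each.

\smallskip
{\noindent\bf Organisation of the paper.}
Section~\ref{sec:tools} recalls two standard facts and proves the lemma on the Shapley value. Section~\ref{sec:gadgets} defines $c$ and shows that optimal patterns are gadgets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:bi} is deduced in Section~\ref{sec:bi}.

\section{Useful tools}\label{sec:tools}

\subsection{Ramsey's theorem and linear programming}
The first fact follows by applying Ramsey's theorem inside each set, and then its bipartite version to each pair of sets in turn (see~\cite{GRS}).

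\begin{fact}\label{fact:ramsey}
For all $r,K,s\in\mathbb N$ there is $L\in\mathbb N$ with the following property. Let $V_1,\dots,V_k$, where $k\le K$, be disjoint sets of at least $L$ vertices in an $r$-edge-coloured complete graph. Then there are $s$-sets $U_j\subseteq V_j$ such that, for all $j,\ell\in[k]$ (including $j=\ell$), the edges from $U_j$ to $U_\ell$ all have the same colour.
\end{fact}

From linear programming we use the duality theorem and the following (see~\cite{Schrijver}).

\begin{fact}\label{fact:lp}
Let $P\subseteq\mathbb R_{\ge0}^k$ be defined by the $k$ non-negativity constraints and $\ell$ further linear inequalities with rational coefficients. Then $P$ has finitely many vertices, and each of them is rational and has at most $\ell$ non-zero entries. If $P$ is non-empty, then a linear function that is bounded above on $P$ attains its maximum at a vertex.
\end{fact}

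\subsection{The Shapley value of a hypergraph}
A fractional vertex cover of a hypergraph may need much more weight than the matching number. The next lemma shows that the matching number is enough if we only ask to nearly cover one edge of each large complete partite subhypergraph.

\begin{lemma}\label{lem:shapley}
For every $h$-uniform hypergraph $\mathcal H$ on a finite set $V$, there is a function $y:V\to[0,1]$ such that:
\begin{itemize}
\item[(i)] $\sum_{v\in V}y(v)$ equals the matching number of $\mathcal H$;
\item[(ii)] if $A_1,\dots,A_h$ are disjoint $t$-sets all of whose transversals are edges of $\mathcal H$, then some transversal $e$ satisfies $\sum_{v\in e}y(v)\ge1-\pi h^2/\sqrt t$.
\end{itemize}
\end{lemma}

\begin{proof}
For $S\subseteq V$, let $\nu(S)$ be the maximum number of disjoint edges inside $S$, and put
$$D_v(S):=\nu(S\cup\{v\})-\nu(S\setminus\{v\})\in\{0,1\}.$$
Let the vertices arrive at independent uniform times in $[0,1]$. Define $y(v)$ to be the probability that the arrival of $v$ increases the value of $\nu$ on the set of vertices present. There are always exactly $\nu(V)$ increases, which proves~(i). Conditioning on the arrival time of $v$ gives Owen's formula~\cite{Owen}
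\begin{equation}\label{eq:owen}
y(v)=\int_0^1\mathbb E\,D_v(S_p)\,dp,
\end{equation}
where $S_p$ contains each vertex independently with probability $p$.

For (ii), fix $p\in(0,1)$ and write $S:=S_p$. Choose $v_j\in A_j$ uniformly for each $j\in[h]$, independently of each other and of $S$, and let $e:=\{v_1,\dots,v_h\}$. Obtain $S^j$ from $S$ by inserting $v_1,\dots,v_{j-1}$ and deleting $v_{j+1},\dots,v_h$. By telescoping, and since $e$ is an edge,
\begin{equation}\label{eq:telescope}
\sum_{j=1}^hD_{v_j}(S^j)=\nu(S\cup e)-\nu(S\setminus e)\ge1.
\end{equation}

We now check that $S^j$ has almost the same distribution as $S$. For $T\subseteq V$ and $\ell\in[h]$,
$$\mathbb P(S\cup\{v_\ell\}=T)=\frac{|A_\ell\cap T|}{pt}\,\mathbb P(S=T),\qquad
\mathbb P(S\setminus\{v_\ell\}=T)=\frac{|A_\ell\setminus T|}{(1-p)t}\,\mathbb P(S=T).$$
Evaluated at $T=S$, each of these two fractions is a rescaled binomial variable with mean $1$ and standard deviation at most $\sigma:=(tp(1-p))^{-1/2}$. So one insertion or deletion moves the distribution of $S$ by at most $\sigma$ in total variation distance. The operations act on the independent sets $S\cap A_\ell$, and hence $S^j$ and $S$ are at distance at most $h\sigma$.

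As $v_j$ is independent of both $S$ and $S^j$, it follows that $\mathbb E\,D_{v_j}(S)\ge\mathbb E\,D_{v_j}(S^j)-h\sigma$. With~\eqref{eq:telescope} this gives
$$\sum_{j=1}^h\mathbb E\,D_{v_j}(S_p)\ge1-\frac{h^2}{\sqrt{tp(1-p)}}.$$
Integrate over $p$, using~\eqref{eq:owen} and $\int_0^1(p(1-p))^{-1/2}dp=\pi$. We obtain $\mathbb E\sum_jy(v_j)\ge1-\pi h^2/\sqrt t$, so some transversal satisfies~(ii).
\end{proof}

\section{Gadgets}\label{sec:gadgets}
Fix $r\ge2$ and a graph $H$ on $h\ge2$ vertices. We assume that \emph{$H$ has no isolated vertices} until the last step of the proof of Theorem~\ref{thm:main}.

\subsection{Templates and the lower bound}

\begin{define}[Template]
A \emph{template} $F$ is a non-empty complete graph with a loop at every vertex, whose edges and loops are coloured from $[r]$. A \emph{weighting} of $F$ is a vector $x\in\mathbb R_{\ge0}^{V(F)}$. If $x$ is integral, the \emph{blow-up} $F(x)$ is the coloured complete graph with a class of $x_v$ vertices for each $v\in V(F)$, in which edges from the class of $u$ to the class of $v$ take the colour of $uv$ (also when $u=v$). We write $F(s)$ if all classes have size $s$.
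\end{define}

\begin{define}[Fractional tilings and covers]
Let $\Phi_i$ be the set of maps $\phi:V(H)\to V(F)$ that send every edge of $H$ to an edge or loop of colour $i$. A \emph{fractional $i$-tiling} of $(F,x)$ is a vector $z\in\mathbb R_{\ge0}^{\Phi_i}$ with $\sum_\phi z_\phi|\phi^{-1}(v)|\le x_v$ for all $v\in V(F)$. Let $\nu_i^*(F,x)$ be the maximum of $\|z\|$ over all such $z$. An \emph{$i$-cover} is a weighting $w$ of $F$ with $\sum_{u\in V(H)}w_{\phi(u)}\ge1$ for all $\phi\in\Phi_i$.
\end{define}

For integral $x$, the blow-up $F(x)$ contains $mH$ in colour $i$ if and only if $(F,x)$ has an integral $i$-tiling $z$ with $\|z\|=m$: here $z_\phi$ counts the copies of $H$ placed in the classes according to $\phi$. Also, $\nu_i^*(F,\lambda x)=\lambda\nu_i^*(F,x)$ for $\lambda\ge0$, and deleting vertices of weight zero does not change $\nu_i^*$. By duality,
\begin{equation}\label{eq:dual}
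\nu_i^*(F,x)=\min\{w\cdot x: w\text{ is an $i$-cover}\}.
\end{equation}

\begin{define}[Gadget]
A weighting $x$ of $F$ is \emph{admissible} if $\nu_i^*(F,x)\le1$ for all $i\in[r]$. If equality holds for all $i$, then $(F,x)$ is a \emph{gadget}. Let $c(F)$ be the supremum of $\|x\|$ over admissible weightings of $F$.
\end{define}

These are the gadgets of~\cite{FMT}, except that we allow any number of vertices.

\begin{lemma}\label{lem:vertex}
Every template $F$ has a rational admissible weighting $x$ with $\|x\|=c(F)$ and with at most $r$ non-zero entries.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:lp}, the minimum in~\eqref{eq:dual} can be taken over a finite set $W_i$ of rational $i$-covers that does not depend on $x$. So the admissible weightings form the union of the finitely many polyhedra
$$\{x\ge0:\ w^1\cdot x\le1,\ \dots,\ w^r\cdot x\le1\},\qquad(w^1,\dots,w^r)\in W_1\times\dots\times W_r.$$
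These are bounded: if the loop at $v$ has colour $i$, then the constant map to $v$ shows that $\nu_i^*(F,x)\ge x_v/h$. Hence $\|x\|$ is maximised at a vertex of one of them, and Fact~\ref{fact:lp} applies.
\end{proof}

Thus every template $F$ contains a template $F'$ on at most $r$ vertices with $c(F')=c(F)$. In particular, \emph{$c(F)$ takes only finitely many values} as $F$ ranges over all templates. Let $c$ be the largest value, which is a positive rational number, and call $F$ \emph{optimal} if $c(F)=c$. Fix $c'<c$ such that
\begin{equation}\label{eq:gap}
\text{every template $F$ with $c(F)>c'$ is optimal.}
\end{equation}

\begin{proposition}\label{prop:lower}
For all $m\in\mathbb N$ we have $R_r(mH)>f_r(m,H)\ge c(m-1)-r$.
\end{proposition}

\begin{proof}
Take an optimal template $F$ on at most $r$ vertices and an admissible $x$ with $\|x\|=c$. The blow-up with class sizes $\lfloor(m-1)x_v\rfloor$ has at least $c(m-1)-r$ vertices. It has no monochromatic $mH$, because $\nu_i^*(F,(m-1)x)\le m-1$ for each $i$.
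\end{proof}

\subsection{Optimal templates are gadgets}

\begin{lemma}\label{lem:gadget}
If $x$ is an admissible weighting of a template $F$ and $\|x\|=c$, then $(F,x)$ is a gadget. Consequently, there is $q\in\mathbb N$ with $qc\in\mathbb N$ such that, for every optimal template $F$, some set of $qc$ vertices of $F(qc)$ contains a copy of $qH$ in each of the $r$ colours.
\end{lemma}

\begin{proof}
Suppose that $\nu_i^*(F,x)=1-\delta$ with $\delta>0$. Add a vertex $v$ of weight $\delta$, and give colour $i$ to all its edges and its loop. In a fractional $i$-tiling the maps that use $v$ have total weight at most $\delta$, so $\nu_i^*$ is still at most $1$. For $j\ne i$, no map in $\Phi_j$ uses $v$, since $H$ has no isolated vertices; so $\nu_j^*$ is unchanged. We have found an admissible weighting of total weight $c+\delta$, contrary to the definition of $c$.

For the second statement, it suffices to consider the finitely many optimal templates $F$ on at most $r$ vertices. For each, take $x$ from Lemma~\ref{lem:vertex}. By the first statement and Fact~\ref{fact:lp}, the pair $(F,x)$ has a rational fractional $i$-tiling $z^i$ with $\|z^i\|=1$ for every $i$. Let $q$ be a common denominator of the entries of all these vectors $x$ and $z^i$. Then $F(qx)\subseteq F(qc)$ has $qc$ vertices, and $qz^i$ gives a copy of $qH$ of colour $i$ in it.
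\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We first show that a colouring with no large monochromatic $H$-tiling contains a blow-up of a template $F$ for which $c(F)$ is large.

\begin{lemma}\label{lem:template}
Let $0<\eps<1$ and $s\in\mathbb N$, and let $n$ be sufficiently large in terms of $\eps$, $s$, $h$ and $r$. If an $r$-edge-coloured $n$-vertex complete graph $G$ has no monochromatic $mH$, then it contains $F(s)$ for some template $F$ with
$$c(F)\ge\frac{(1-\eps)n}{m+\eps n}.$$
\end{lemma}

\begin{proof}
Put $\delta:=\eps/2$ and choose $t\in\mathbb N$ with $\pi h^2/\sqrt t\le\delta$. We may assume that $s\ge ht$. For each colour $i$, apply Lemma~\ref{lem:shapley} to the hypergraph formed by the vertex sets of the copies of $H$ of colour $i$. This gives $y^i:V(G)\to[0,1]$ with total weight less than $m$. Let $w^i(v)$ be $y^i(v)+\delta$ rounded up to a multiple of $\delta$, so that
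\begin{equation}\label{eq:total}
\sum_{v\in V(G)}w^i(v)\le m+\eps n.
\end{equation}

Partition $V(G)$ according to the vector $(w^1(v),\dots,w^r(v))$. There are at most $K:=(\lceil1/\delta\rceil+1)^r$ classes. Let $L$ be given by Fact~\ref{fact:ramsey} for $r$, $K$ and $s$, and let $V_1,\dots,V_k$ be the classes of size at least $L$. They cover at least $n-KL\ge(1-\eps)n$ vertices. By Fact~\ref{fact:ramsey}, there are $s$-sets $U_j\subseteq V_j$ that form the classes of $F(s)$ for some template $F$ on $[k]$. Put $x_j:=|V_j|$, and write $w^i_j$ for the value of $w^i$ on $V_j$.

We claim that $(w^i_j)_{j\in[k]}$ is an $i$-cover of $F$. Given $\phi\in\Phi_i$, choose disjoint $t$-sets $A_u\subseteq U_{\phi(u)}$ for $u\in V(H)$. Every transversal of these sets spans a copy of $H$ of colour $i$. By Lemma~\ref{lem:shapley}(ii), some transversal $e$ has $y^i$-weight at least $1-\delta$, and so
$$\sum_{u\in V(H)}w^i_{\phi(u)}=\sum_{v\in e}w^i(v)\ge1-\delta+h\delta\ge1,$$
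as claimed.

Now~\eqref{eq:dual} and~\eqref{eq:total} give $\nu_i^*(F,x)\le m+\eps n$ for all $i$. Hence $x/(m+\eps n)$ is admissible. Since $\|x\|\ge(1-\eps)n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ from Lemma~\ref{lem:gadget}, and choose $0<\eps<1$ with $(1-\eps)/(1/c+2\eps)>c'$. Let $m>q$ be sufficiently large, and let $G$ be an $r$-edge-coloured complete graph on $n:=R_r(mH)-1$ vertices with no monochromatic $mH$. By Proposition~\ref{prop:lower} we have $n\ge c(m-1)-r$, so $n$ is large and $m\le(1/c+\eps)n$. Lemma~\ref{lem:template} then gives a copy of $F(qc)$ in $G$ with $c(F)>c'$. By~\eqref{eq:gap}, the template $F$ is optimal.

By Lemma~\ref{lem:gadget}, some $qc$ vertices of $G$ contain $qH$ in every colour. The other $n-qc$ vertices therefore contain no monochromatic $(m-q)H$. Thus, for all large $m$,
$$R_r(mH)-qc\le R_r((m-q)H).$$
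In other words, $d_m:=R_r(mH)-cm$ is eventually non-increasing along each residue class modulo $q$. It is bounded below by Proposition~\ref{prop:lower}, and $qd_m$ is an integer. So $d_m$ is eventually periodic, and in particular bounded. As $c(m-1)-r\le f_r(m,H)<cm+d_m$, the theorem holds for $H$.

Finally, let $H^+$ be obtained from $H$ by adding isolated vertices. A coloured complete graph has a monochromatic $mH^+$ exactly when it has a monochromatic $mH$ and at least $m|H^+|$ vertices. Hence
$$R_r(mH^+)=\max\{R_r(mH),\,m|H^+|\},\qquad f_r(m,H^+)=\max\{f_r(m,H),\,m|H^+|-1\}.$$
Both conclusions follow for $H^+$, with $\max\{c,|H^+|\}$ in place of $c$.
\end{proof}

\begin{remark}
In \cite[Theorems~4.1 and~4.2]{FMT}, the coefficient of $m$ is identified as the largest total weight of a gadget on $r$ vertices. This too holds for all $r$. Gadgets are admissible, so have total weight at most $c$. Lemmas~\ref{lem:vertex} and~\ref{lem:gadget} provide one of total weight $c$, which we may pad to $r$ vertices with zero weights.

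For $H^+$, whose isolated vertices may be mapped anywhere, the fractional tiling number is $\min\{\nu_i^*(F,x),\|x\|/|H^+|\}$. So $H$ and $H^+$ have the same gadgets of total weight greater than $|H^+|$. If $c\le|H^+|$, then scaling an $H$-gadget up to total weight $|H^+|$ gives an $H^+$-gadget. The largest total weight is therefore $\max\{c,|H^+|\}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:bi}}\label{sec:bi}
Let $H=K_{a,b}$ with $a\le b$, and put $h=a+b$. Since $R_r(mH)-cm$ is bounded, it suffices to prove that
$$c(m-1)-r\le b_r(m,H)<R_r(mH).$$

The second inequality is observed in~\cite{FMT}. In a graph as in Definition~\ref{def:b}, give weight $1/a$ to the vertices of $X_i$ and $1/h$ to those of $Y_i\setminus X_i$. A copy of $H$ of colour $i$ either lies in $X_i\cup Y_i$ or has a vertex outside this set, whose neighbours (at least $a$ of them) all lie in $X_i$. So every such copy has weight at least $1$, whereas the total weight is less than $m$.

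For the first inequality, let $B$ be the blow-up from the proof of Proposition~\ref{prop:lower}, and fix a colour $i$. By~\eqref{eq:dual}, there is an $i$-cover $w$ of $F$ with $w\cdot x\le1$. Give each vertex $v$ of $B$ the weight $w(v)$ of its class. The total weight is at most $m-1$, and $aw(u)+bw(v)\ge1$ whenever $uv$ has colour $i$. Choose $\theta\in(0,1/h)$ uniformly at random and set
$$X_i:=\{v:aw(v)+b\theta>1\},\qquad Y_i:=\{v:w(v)\ge\theta\}\setminus X_i.$$
If $uv$ has colour $i$ and $w(v)<\theta$, then $u\in X_i$. So every edge of colour $i$ meets $X_i$ or lies in $Y_i$.

The expected contribution of a vertex $v$ to $|X_i|/a+|Y_i|/h$ is at most $w(v)$. Indeed, if $w(v)\le1/h$, then $v\notin X_i$, and $v\in Y_i$ with probability $hw(v)$. If $w(v)\ge1/a$, the claim is trivial. In the remaining case, $v$ always lies in $X_i\cup Y_i$ and lies in $X_i$ with probability $a(hw(v)-1)/b$, so its expected contribution is
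$$\frac1h+\Bigl(\frac1a-\frac1h\Bigr)\frac{a(hw(v)-1)}{b}=w(v).$$
Hence some $\theta$ gives $|X_i|/a+|Y_i|/h\le m-1$.

Do this for every colour. If the class of $v$ comes from a loop of colour $i$, then the $i$-cover satisfies $w(v)\ge1/h$, and so $v\in X_i\cup Y_i$. Thus the sets cover $V(B)$, and $b_r(m,H)\ge|B|\ge c(m-1)-r$.\qed

\end{document}
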